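\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ret}{Ret}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
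\newcommand{\fm}{\mathfrak{m}}

\begin{document}

\title[Counting solutions with abelian permutation group]{Counting indecomposable involutive solutions to the Yang--Baxter equation with abelian permutation group and arbitrary multipermutation level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count finite indecomposable involutive solutions to the Yang--Baxter equation with abelian permutation group, without any restriction on the multipermutation level. Up to an absolute constant factor, the number of isomorphism classes of size $p^d$ and level $n$ is $p^{d-\Theta(dn^{-2/3}+d^{2/3}+n)}$, uniformly in $p$, $d$ and $n$. As an application, the number of classes of size at most $X$ is $\kappa X\log X+\kappa'X+O(X\exp(-c(\log X)^{2/3}))$, and the exponent $2/3$ is optimal. For level $4$ we also give an exact formula, valid for every prime.
\end{abstract}

\maketitle

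\section{Introduction}

The problem of describing the set-theoretic solutions to the Yang--Baxter equation goes back to Drinfel'd \cite{Dr}. Etingof, Schedler and Soloviev \cite{ESS} singled out the indecomposable solutions among the involutive non-degenerate ones and showed that there is only one of each prime size. Much of the later progress rests on braces, which are due to Rump \cite{Ru07}, and on the reconstruction of a solution from its permutation brace \cite{BCJ}. A recent instance is the classification by Darlington and Wiertel \cite{DW} of the indecomposable solutions whose permutation brace has size $p^3$, for $p$ odd.

The indecomposable solutions with abelian permutation group have received particular attention. Jedli\v{c}ka, Pilitowska and Zamojska-Dzienio classified those of multipermutation level at most $2$ \cite{JPZ1} and those with cyclic permutation group \cite{JPZ2}, and Rump \cite{Ru23} described solutions with regular permutation group through braces with a transitive cycle base. The work closest to ours is that of Castelli and Trappeniers \cite{CT}. They identified the isomorphism classes of size $p^d$ with the orbits of a group on a set of matrices, and counted these orbits for level at most $3$. For higher levels their count of matrices gives an upper bound, which is at least $p^{d-1}$ when summed over all types. We know of no further count, exact or asymptotic, beyond level $3$.

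This leaves two questions, the first of which is in the spirit of the enumeration of finite rings \cite{BM,Po}.
\begin{enumerate}
\item How many indecomposable involutive solutions with abelian permutation group are there, of a given size and an arbitrary level?
\item Can the exact enumeration be continued past level $3$?
\end{enumerate}
In Section~\ref{sec:prelim} we restate the orbit problem of \cite{CT} for ideals of $\Z_p[[x]]$, and in Section~\ref{sec:matrices} we generate these ideals by random triangular matrices. Section~\ref{sec:lower} produces many ideals with small orbits. In Section~\ref{sec:upper}, the core of the paper, we show that ideals with much smaller orbits are rare. The two estimates meet in our main result, Theorem~\ref{thm:main}: the number $s(p^d,n)$ of isomorphism classes of size $p^d$ and level $n$ satisfies
\[
p^{\,d-C\Delta}\le s(p^d,n)\le C\,p^{\,d-c\Delta},\qquad \Delta=dn^{-2/3}+d^{2/3}+n,
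\]
for all primes $p$ and all $1\le n\le d$, with absolute constants $c,C>0$. In particular the total number of classes of size $p^d$ is $p^{d-\Theta(d^{2/3})}$ as $d\to\infty$. Thus we find the order of the second term in the exponent, though not its constant; see Remark~\ref{rem:open}. As an application, Theorem~\ref{thm:sum} gives an asymptotic formula, with an error term of optimal shape, for the number of classes of size at most $X$. Finally, Section~\ref{sec:four} answers the second question with an exact formula for level $4$.

\section{Preliminaries}\label{sec:prelim}

An \emph{involutive non-degenerate solution} is a set $X$ with an involution $r(x,y)=(\sigma_x(y),\tau_y(x))$ of $X^2$ that satisfies the braid relation, all $\sigma_x$ and $\tau_y$ being bijective. Its \emph{permutation group} is generated by the $\sigma_x$, and the solution is \emph{indecomposable} if this group is transitive. Identifying $x$ and $y$ whenever $\sigma_x=\sigma_y$ gives the \emph{retraction} $\Ret(X,r)$. The \emph{(multipermutation) level} is the least $n$ with $|\Ret^n(X,r)|=1$. From now on, a \emph{solution} is a finite indecomposable involutive non-degenerate solution with abelian permutation group, considered up to isomorphism.

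Let $p$ be a prime and let $\bd=(d_1,\dots,d_n)$ be a partition of $d=|\bd|$, so $d_1\ge\dots\ge d_n\ge1$. We put $d_i=0$ for $i>n$, and $e_i=d_i-d_{i+1}$. A solution has \emph{type} $\bd$ if $|\Ret^{i-1}(X,r)|/|\Ret^i(X,r)|=p^{d_i}$ for all $i$; it then has size $p^d$ and level $n$. We write $s_p(\bd)$ for the number of solutions of type $\bd$, $s(N)$ for the number of size $N$, and $s(p^d,n)$ for the number of size $p^d$ and level $n$. The letters $c$ and $C$ denote positive absolute constants, which may change from line to line, and all implied constants are absolute. We put $t_+=\max\{t,0\}$.

We use the following results of Castelli and Trappeniers.

\begin{theorem}[{\cite[Section 7]{CT}}]\label{thm:CT}
\leavevmode
\begin{enumerate}
\item Every solution of size $p^d$ has a type. The permutation brace of any solution, together with its cycle base, determines the solution and is the product of its Sylow components. Hence $s$ is multiplicative.
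\item Let $F=x\Z[x]/(p^dx,x^{n+1})$. The solutions of type $\bd$ are in bijection with the orbits of the group of automorphisms $x\mapsto y$, $y\in x+F^2$, on the ideals $H$ of $F$ for which $A=F/H$ satisfies $|A^i/A^{i+1}|=p^{d_i}$ for all $i$.
\item For $n\le3$, the number $s_p(\bd)$ equals $p^{d_2+d_3}$ if $d_1\ge d_2+d_3$, and equals $p^{d_1}(1+(d_2+d_3-d_1)(1-p^{-1}))$ otherwise.
\end{enumerate}
\end{theorem}

Put $R=\Z_p[[x]]$ and $\fm=(p,x)$. We write $v_p$ for the $p$-adic valuation and $\ell$ for the length of an $R$-module, so that $|Z|=p^{\ell(Z)}$ if $Z$ is finite. Unlabelled tensor products are over $R$. For $u\in R$, let $\phi_u$ be the automorphism of $R$ with $\phi_u(x)=x+x^2u$. These automorphisms form a group $G$. Random elements of $R$ or $\Z_p$ are Haar distributed.

\begin{definition}
An ideal $I$ of $R$ has \emph{type} $\bd$ if $\{f(0)\mid f\in(I:x^{i-1})\}=p^{d_i}\Z_p$ for all $i\ge1$. The set of these ideals is denoted by $\cI(\bd)$.
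\end{definition}

Such an ideal has index $p^d$ and contains $x^n$, and $(I:x^j)$ has type $(d_{j+1},\dots,d_n)$. In particular,
\begin{equation}\label{eq:colon}
\ell\big((I:x^j)/I\big)=d_1+\dots+d_j .
\end{equation}

\begin{proposition}\label{prop:burnside}
The number $s_p(\bd)$ is the number of $G$-orbits on $\cI(\bd)$, and
\[
s_p(\bd)=\sum_{I\in\cI(\bd)}\Pr_u\big(\phi_u(I)=I\big).
\]
\end{proposition}

\begin{proof}
We have $F=xR/x(p^d,x^n)$, so the ideals of $F$ are the images of the ideals $xI$ with $I\supseteq(p^d,x^n)$. For $A=xR/xI$ we have $A^i/A^{i+1}\cong R/((I:x^{i-1})+xR)$, so the two notions of type agree. Moreover $\phi_u(xI)=x\phi_u(I)$, and a random $u$ induces a uniformly distributed element of the finite group in Theorem~\ref{thm:CT}(2). The formula is now the orbit--stabiliser theorem.
\end{proof}

\section{Ideals and triangular matrices}\label{sec:matrices}

In \cite{CT} an ideal is recorded by the coefficients of its generators. We record the relations between the generators instead, as in the Hilbert--Burch parametrisation of ideals of $k[x,y]$ \cite{CV}. The advantage is that the parameters are independent.

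Given elements $\xi_{ik}\in R$ for $i\ge 1$ and $i+2\le k\le n+1$, define $f_{n+1}=x^n$ and
\begin{equation}\label{eq:rel}
xf_i=p^{e_i}f_{i+1}+\sum_{k\ge i+2}\xi_{ik}f_k\qquad(1\le i\le n).
\end{equation}
By descending induction, $f_i\in p^{d_i}x^{i-1}+x^iR$. Let $I(\xi)=(f_1,\dots,f_{n+1})$.

\begin{lemma}\label{lem:param}
\leavevmode
\begin{enumerate}
\item The ideal $I(\xi)$ has type $\bd$. For $i\le n+1$, the module $I(\xi)\cap x^{i-1}R$ is generated by $f_i,\dots,f_{n+1}$, and the relations \eqref{eq:rel} among these elements are defining relations.
\item The map $I\mapsto(I:x)$ from $\cI(\bd)$ to $\cI(d_2,\dots,d_n)$ has all fibres of size $p^{d_2}$. Hence $|\cI(\bd)|=p^{d-d_1}$.
\item If the $\xi_{ik}$ are independent random elements of $R$, or of $\Z_p$, then $I(\xi)$ is uniformly distributed in $\cI(\bd)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $I_i=(f_i,\dots,f_{n+1})$. For $i\le n$ the relations give $xI_i\subseteq I_{i+1}$, so $I_i=\Z_pf_i\oplus I_{i+1}$ and $I_i\cap x^iR=I_{i+1}$. This gives the type and the generators. The module defined by the relations has the corresponding filtration, whose factors are quotients of $R/xR$ and, at the last step, of $R$. They map onto $I_i/I_{i+1}\cong R/xR$ and $I_{n+1}\cong R$, hence isomorphically. This proves (1).

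Let $J$ have type $(d_2,\dots,d_n)$. The ideals of type $\bd$ with $(I:x)=J$ are the ideals $Rf+xJ$ with $f\in J$ and $f(0)=p^{d_1}$, and $I$ determines $f$ modulo $xJ$. These $f$ form a coset of $J\cap xR$, and $(J\cap xR)/xJ\cong(J:x)/J$ has order $p^{d_2}$. This proves (2).

The $\xi_{ik}$ with $i\ge2$ determine $J=x^{-1}I_2$, which is uniformly distributed by induction. The module $(J\cap xR)/xJ$ is killed by $x$ and generated by the $f_k/x$ with $k\ge3$. By \eqref{eq:rel}, $f_1$ is therefore uniformly distributed modulo $xJ$ in the above coset. This proves (3).
\end{proof}

The count in (2) is also in \cite{CT}. Since $I\mapsto(I:x)$ is $G$-equivariant, we obtain
\begin{equation}\label{eq:retract}
s_p(d_2,\dots,d_n)\le s_p(\bd)\le p^{d_2}s_p(d_2,\dots,d_n),\qquad 1\le s_p(\bd)\le p^{d-d_1}.
\end{equation}

\section{Ideals with small orbits}\label{sec:lower}

An ideal lying between two nearby powers of $(p^w,x)$ is fixed by a large part of $G$. We show that there are nevertheless many such ideals. For $w=1$ they are analogues of ideals in Iarrobino's families with prescribed Hilbert function \cite{Ia}.

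\begin{proposition}\label{prop:lower}
Let $d,w\ge1$ be integers and put $K=\sqrt{2d/w}$. The number of solutions of size $p^d$ and level at most $2K+1$ is at least
\[
p^{\,d-\frac32w^{1/3}d^{2/3}-C\sqrt{wd}}.
\]
\end{proposition}

\begin{proof}
If $w>d/2$, the exponent is negative for $C\ge2$, and the solution of level $1$ suffices. So let $w\le d/2$, that is, $K\ge2$. Put $B=1+\lceil(2K)^{1/3}\rceil$ and $\beta(i)=\lfloor(i-1)/B\rfloor$. For an integer $k\ge1$, let $\bd(k)$ be the partition with parts
\[
d_i=w\big(k-(i-1)+\beta(i)\big)_+ .
\]
Let $n$ be its length and $m=\beta(n+1)$. For $i\le n$ we have $e_i=w$ if $\beta(i+1)=\beta(i)$, and $e_i=0$ otherwise. Also $n=k+m$, so $m\le k/(B-1)$ and $n\le2k$. It follows that $|\bd(k)|\ge wk^2/2$ and $|\bd(k+1)|-|\bd(k)|\le2w(k+1)$. Take the largest $k$ with $|\bd(k)|+wk\le d$; it exists because $\bd(1)=(w)$. With $\bd=\bd(k)$ we then have
\begin{equation}\label{eq:size}
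k\le K,\qquad d_1=wk\le d-|\bd|\le 6wK .
\end{equation}

Let $\fa=(p^w,x)$. Consider the $\xi$ such that $\xi_{il}\in\fa$ whenever $\beta(i)=\beta(l)$. They have probability at least $p^{-w(m+1)B(B-1)/2}$. We claim that $I=I(\xi)$ satisfies
\[
\fa^{k+m}\subseteq I\subseteq\fa^k .
\]
First, $f_i\in\fa^{k+\beta(i)}$ by descending induction: the right side of \eqref{eq:rel} lies in $\fa^{k+\beta(i)+1}$, and $(\fa^{r+1}:x)=\fa^r$. This gives the second inclusion. Next, let $f\in\fa^{k+m}\cap x^{i-1}R$ with $i\le n$. Its coefficient of $x^{i-1}$ is divisible by $p^{w(m-\beta(i))}p^{d_i}$. Subtracting a multiple of $p^{w(m-\beta(i))}f_i\in I\cap\fa^{k+m}$ therefore moves $f$ into $\fa^{k+m}\cap x^iR$. As $x^n\in I$, the first inclusion follows.

If $x^2u\in\fa^{m+1}$, then $\phi_u(f)-f\in\fa^{k+m}$ for all $f\in\fa^k$, so $\phi_u$ fixes $I$. This event has probability $p^{-wm(m-1)/2}$. Lemma~\ref{lem:param} and Proposition~\ref{prop:burnside} give
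\[
\log_ps_p(\bd)\ge|\bd|-wk-\tfrac w2\big((m+1)B(B-1)+m^2\big).
\]
Here $(m+1)B(B-1)\le kB+B^2\le K(2K)^{1/3}+O(K)$ and $m^2\le K^2(2K)^{-2/3}$. The two main terms add up to $3(d/w)^{2/3}$, and $wK=\sqrt{2wd}$. By \eqref{eq:size}, $s_p(\bd)$ is thus at least the stated number. By \eqref{eq:retract}, the same holds for the type $(d-|\bd|,d_1,\dots,d_n)$, which has size $p^d$ and level $n+1\le2K+1$.
\end{proof}

For $1\le n\le d$ we write
\[
\Delta(d,n)=dn^{-2/3}+d^{2/3}+n .
\]

\begin{corollary}\label{cor:lower}
We have $s(p^d,n)\ge p^{\,d-C\Delta(d,n)}$.
\end{corollary}

\begin{proof}
As $s(p^d,n)\ge1$, we may assume $2\le n<d$. Put $d'=d-n$. The map $I\mapsto pI+x^nR$ is injective and $G$-equivariant on the ideals containing $x^n$, and it adds $1$ to each of $d_1,\dots,d_n$. So $s(p^d,n)$ is at least the number of solutions of size $p^{d'}$ and level at most $n$. Apply Proposition~\ref{prop:lower} to $d'$ with $w=\lceil32d'/n^2\rceil$. Then $2K+1\le n/2+1\le n$, and both $w^{1/3}(d')^{2/3}$ and $\sqrt{wd'}$ are $O(\Delta(d,n))$.
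\end{proof}

\section{An upper bound for solutions of a given type}\label{sec:upper}

In this section we bound $s_p(\bd)$ for every type $\bd$. We attach a finite module $T$ to each ideal and show that $\phi_u$ fixes few ideals unless $x^2u$ almost annihilates $T$. A random matrix estimate then shows that, for most ideals, few $u$ have this property.

\subsection{Fixed ideals}
Fix $j$ with $1\le j<n$. For $I\in\cI(\bd)$ put
\[
U=I/(I\cap x^jR),\qquad J=(I:x^j),\qquad T(I)=\Hom_R(U,R/J).
\]

\begin{lemma}\label{lem:fixed}
We have $s_p(\bd)\le\sum_{I\in\cI(\bd)}\E_u\,|x^2u\,T(I)|^{-1/2}$.
\end{lemma}

\begin{proof}
Divide $\cI(\bd)$ into classes according to the pair $I^+=I+x^jR$, $I^-=I\cap x^jR$, which determines the type. The ideals in the class of $I$ correspond to the complements of $x^jR/I^-$ in $I^+/I^-$. These are the graphs of the elements of
\[
T=\Hom_R(I/I^-,x^jR/I^-)\cong T(I).
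\]
So the class has $|T|$ elements, and they all have isomorphic modules $T(I)$.

Suppose that $\phi=\phi_u$ fixes an ideal of the class, which we may take to be $I$. Then $\phi$ acts on the graphs by $\tau\mapsto\phi\tau\phi^{-1}$. The fixed ideals correspond to the kernel of the additive map $\delta(\tau)=\phi\tau\phi^{-1}-\tau$. Now
\[
\delta(x\tau)-x\delta(\tau)=x^2u\cdot\phi\tau\phi^{-1},
\]
so $x^2uT\subseteq\delta T+x\,\delta T$ and $|x^2uT|\le|\delta T|^2$. Hence $\phi$ fixes at most $|T|\,|x^2uT|^{-1/2}$ ideals of the class. We conclude by Proposition~\ref{prop:burnside}.
\end{proof}

Let $I=I(\xi)$, and let $M$ be the $n\times(n+1)$ matrix of the relations \eqref{eq:rel}. Its entries are $M_{ii}=x$, $M_{i,i+1}=-p^{e_i}$ and $M_{ik}=-\xi_{ik}$, with zeros below the diagonal. We need three square submatrices:
\begin{itemize}
\item $M_1$, with rows and columns $1,\dots,j$;
\item $M_2$, with rows and columns $j+1,\dots,n$;
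\item $M_3$, with rows $j+1,\dots,n$ and columns $j+2,\dots,n+1$.
\end{itemize}
By Lemma~\ref{lem:param}(1), the rows of $M_1$ present $U$, and the last $n-j$ rows of $M$ give a free resolution of $J$. Let $W$ be the Matlis dual of $R/J$. Local duality gives $W\cong\Ext^2_R(R/J,R)$ (see \cite[Section 3.5]{BH}), so $W$ is presented by the transpose of these last rows. In particular $W$ is a quotient of the module presented by $M_2^{\mathsf T}$, and of the one presented by $M_3^{\mathsf T}$. Put
\[
Z=U\otimes W,\qquad D=d_{j+1},\qquad g=\det M_3 .
\]
Modulo $x$ the matrix $M_3$ is triangular, so $g(0)=\pm p^D$. The module $Z$ is dual to $T(I)$, so $\ell(hT(I))=\ell(hZ)$ for all $h\in R$. Finally, $W/x^kW$ is dual to $(J:x^k)/J$, so \eqref{eq:colon} gives $\ell(W/x^kW)=d_{j+1}+\dots+d_{j+k}$.

\begin{lemma}\label{lem:large}
We have $\ell(Z)\ge jd_{2j}$.
\end{lemma}

\begin{proof}
Add a variable $t$ to each superdiagonal entry of $M_1$. Let $\tilde U$ be the $R[[t]]$-module presented by the new matrix, and put $\tilde Z=\tilde U\otimes W$, so that $\tilde Z/t\tilde Z=Z$. A power of $\fm$ kills $\tilde Z$, so $\tilde Z$ has a finite filtration with factors $\F_p[[t]]$ or $\F_p$. Let $\rho$ be the number of factors $\F_p[[t]]$. The length of the cokernel of $t$ minus that of its kernel is additive in exact sequences, so $\ell(Z)\ge\rho$.

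Let $S$ be the localisation of $R[[t]]$ at $\fm R[[t]]$. Then $\rho$ is the length of $\tilde Z\otimes_{R[[t]]}S$. In the new matrix, the minor obtained by deleting the first column and the last row is a unit of $S$, and the determinant is $x^j$. So $\tilde U$ localises to $S/x^jS$, and $\rho=\ell(W/x^jW)\ge jd_{2j}$.
\end{proof}

\subsection{Elementary divisors along a branch}

\begin{definition}
A \emph{branch} is a homomorphism from $R$ to a discrete valuation ring $\cO$, together with a real valuation $v$ of $\cO$ scaled so that $0<\min\{v(p),v(x)\}\le1$. We denote the branch by $v$. The length of an $\cO$-module, multiplied by the valuation of a uniformiser, is denoted by $\ell_v$.
\end{definition}

For example, $v_0$ denotes the branch $R\to\Z_p$, $x\mapsto0$, with the valuation $v_p$. A composition series shows that every finite $R$-module $H$ satisfies
\begin{equation}\label{eq:lv}
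\ell_v(H\otimes\cO)\le\ell(H).
\end{equation}

\begin{lemma}\label{lem:branches}
Let $f\in R$ with $f(0)\ne0$. There are finitely many branches $v$ with $v(x)=1$, and weights $m_v>0$ with sum $v_p(f(0))$, such that
\[
\ell(\coker P\otimes H)\le\sum_vm_v\,\ell_v(H\otimes\cO_v)
\]
for every square matrix $P$ over $R$ with $\det P=f$ and every finite $R$-module $H$.
\end{lemma}

\begin{proof}
By Weierstrass preparation, $f$ is a unit times $p^b\prod_i(x-\alpha_i)$. Here the $\alpha_i$ are non-zero non-units in the ring of integers $\cO$ of a finite extension of $\Q_p$. Let $\varpi$ be a uniformiser and $e$ the ramification index. To $\alpha_i$ we attach the branch $x\mapsto\alpha_i$, with valuation $v_p/v_p(\alpha_i)$ and weight $v_p(\alpha_i)$. If $b>0$, we add the branch $R\to(\cO/\varpi)[[x]]$, with the $x$-adic valuation and weight $b$. The weights have the stated sum.

Put $R'=\cO[[x]]$ and $V=\coker P\otimes R'$. As $V$ has projective dimension at most $1$ over the two-dimensional regular local ring $R'$, it has no non-zero submodule of finite length. Let $\pi$ be a prime factor of $f$ in $R'$. Then $R'/\pi$ is a discrete valuation ring, and the length of $V_{(\pi)}$ is the multiplicity of $\pi$ in $f$. The inverse image in $V$ of a maximal submodule of $V_{(\pi)}$ has a quotient that is torsion-free of rank one over $R'/\pi$, hence isomorphic to $R'/\pi$. Repeating this, we filter $V$ with the factors $R'/(x-\alpha_i)$ and $eb$ factors $R'/\varpi$. Now tensor with $H$, compare lengths over $\cO$, and divide by $e$.
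\end{proof}

Let $A$ be a $k\times k$ matrix over $R$, and let $\mu_1\ge\dots\ge\mu_k\ge0$ be the valuations, possibly infinite, of its elementary divisors over a branch $v$. Put
\[
q_v(A)=\sum_{i\ge3}(i-2)\mu_i .
\]
For $f$ as in Lemma~\ref{lem:branches}, let $q_f(A)$ be the average of the $q_v(A)$ with respect to the weights $m_v$, and let $q_f(A)=0$ if $f$ is a unit.

In the next proof we reveal the matrix one row at a time, as is customary for triangular matrices over finite fields \cite{Bo}. At each step we use a version of Odlyzko's observation \cite{Od} that a random vector rarely lies in a subspace of large codimension, even one defined over a larger field. Put $K_0=\prod_{i\ge1}(1-2^{-i/4})^{-1}$.

\begin{lemma}\label{lem:tail}
Let $A$ be an upper triangular $k\times k$ matrix with fixed diagonal and superdiagonal, whose entries above the superdiagonal are independent random elements of $R$. If $q=q_v$ or $q=q_f$ for a fixed $v$ or $f$, then
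\[
\Pr\big(q(A)\ge t\big)\le K_0^k\,p^{-t/4}.
\]
\end{lemma}

\begin{proof}
By Markov's inequality and convexity, it suffices to prove $\E\,p^{q_v(A)/4}\le K_0^k$. This is clear for $k\le2$. We fix $A$ of size $k\ge2$ and consider
\[
A'=\begin{pmatrix}*&\eta\\0&A\end{pmatrix},
\]
where the first coordinate of $\eta\in R^k$ is fixed and the others are random. Choose $P_1,P_2\in\mathrm{GL}_k(\cO)$ such that $P_1AP_2$ is diagonal with valuations $\mu_1\ge\dots\ge\mu_k$. Put $z=\eta P_2$ and $t_a=\min_{b\le a}v(z_b)$.

The least valuation of a minor of $A$ of size $k-a$ is $F_a(A)=\mu_{a+1}+\dots+\mu_k$, and $q_v=\sum_{a\ge2}F_a$. In the transformed matrix $A'$, take the minor formed by an entry $z_b$ with $b\le a$ and the last $k-a$ diagonal entries. It shows that $F_a(A')\le F_a(A)+t_a$. Hence
\begin{equation}\label{eq:step}
q_v(A')\le q_v(A)+t_2+\dots+t_k .
\end{equation}

Let $\tau_2\ge\dots\ge\tau_k\ge0$ be integers with sum $|\tau|$. We claim that
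\begin{equation}\label{eq:odl}
\Pr\big(\lceil t_a\rceil\ge\tau_a\text{ for }2\le a\le k\big)\le p^{-|\tau|/2}.
\end{equation}
Put $\tau_1=\tau_2$, $\fb_a=\{y\in\cO\mid v(y)>\tau_a-1\}$ and $V=\bigoplus_{a=1}^k\cO/\fb_a$. The event implies that $z$ vanishes in $V$. Let $H\subseteq V$ be the image of $0\oplus R^{k-1}$ under $P_2$. The image of $z$ is uniformly distributed in a coset of $H$, so the probability is at most $p^{-\ell(H)}$. The $\cO$-module $V/\cO H$ is cyclic. Therefore
\[
\ell_v(\cO H)\ge\sum_{a\ge2}\ell_v(\cO/\fb_a)\ge\sum_{a\ge2}(\tau_a-1)_+,
\]
and $\cO H$ needs at least $\#\{a\ge2\mid\tau_a>0\}$ generators. Both numbers are lower bounds for $\ell(H)$, the first by \eqref{eq:lv}, and their sum is $|\tau|$. This proves \eqref{eq:odl}.

In particular the $t_a$ with $a\ge2$ are almost surely finite. Summing over all partitions $\tau$, we get $\E\,p^{(t_2+\dots+t_k)/4}\le\sum_\tau p^{-|\tau|/4}\le K_0$. Together with \eqref{eq:step}, this completes the induction.
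\end{proof}

We return to the module $Z=U\otimes W$.

\begin{lemma}\label{lem:quotient}
Let $h=x^af$ with $f(0)\ne0$, and put $b=v_p(f(0))$. Suppose that $q_{v_0}(M_1)$, $q_{v_0}(M_2)$, $q_f(M_1)$, $q_f(M_2)$ and $q_g(M_1)$ are all at most $Q$. Then
\begin{align}
\ell(Z/hZ)&\le a(2D+18Q)+j\big(2b+3\sqrt{bQ}\big),\label{eq:A}\\
\ell(Z/hZ)&\le b(2j+18Q)+D\big(2a+3\sqrt{aQ}\big).\label{eq:B}
\end{align}
\end{lemma}

\begin{proof}
For a branch $v$ and $t\ge0$, let $r_1(t)$ and $r_2(t)$ be the numbers of cyclic summands with $\ell_v>t$ in $U\otimes\cO$ and $W\otimes\cO$. Then $r_i(t)$ is at most the number of elementary divisors of $M_i$ of valuation greater than $t$. As $r^2\le9\sum_{k=3}^r(k-2)$ for $r\ge3$, we have $\int_{r_i\ge3}r_i^2\le9q_v(M_i)$. Separating the set where $r_1,r_2\le2$ from its complement gives
\begin{equation}\label{eq:tensor}
\ell_v(Z\otimes\cO)=\int_0^\infty r_1r_2\le2\min\Big\{\int_0^\infty r_1,\int_0^\infty r_2\Big\}+9q_v(M_1)+9q_v(M_2).
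\end{equation}
Similarly, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:trunc}
\int_0^tr_i\le2t+3\sqrt{t\,q_v(M_i)} .
\end{equation}
For both assertions we start from $\ell(Z/hZ)\le\ell(Z/x^aZ)+\ell(Z/fZ)$.

For $v=v_0$ we have $\int r_2=\ell(W/xW)=D$. So \eqref{eq:tensor} gives
\[
\ell(Z/x^aZ)\le a\,\ell(Z/xZ)\le a(2D+18Q).
\]
As $U$ is filtered with $j$ factors $R/xR$, we also have $\ell(Z/fZ)\le j\,\ell(W/(x,f)W)=j\int_0^br_2$. Now \eqref{eq:A} follows from \eqref{eq:trunc}.

If $v(x)=1$, then $\int r_1=v(\det M_1)=j$. Lemma~\ref{lem:branches} for the $1\times1$ matrix $(f)$, together with \eqref{eq:tensor}, gives $\ell(Z/fZ)\le b(2j+18Q)$. Next, $Z/x^aZ$ is a quotient of the tensor product of $U/x^aU$ with the module presented by $M_3^{\mathsf T}$. Lemma~\ref{lem:branches} for $g$, the estimate \eqref{eq:trunc} and concavity give
\[
\ell(Z/x^aZ)\le\sum_vm_v\big(2a+3\sqrt{a\,q_v(M_1)}\big)\le D\big(2a+3\sqrt{aQ}\big).
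\]
This proves \eqref{eq:B}.
\end{proof}

\subsection{The bound}
For a partition $\bd$, put
\[
\Lambda(\bd)=\max_{1\le i\le n}\max\big\{i^{1/3}d_i,\ i\,d_i^{1/3}\big\}.
\]
We can now prove the main result of this section.

\begin{theorem}\label{thm:upper}
For every prime $p$ and every partition $\bd$ of $d$, we have
\[
s_p(\bd)\le3\,p^{\,d-c\Lambda(\bd)}.
\]
\end{theorem}

\begin{proof}
Put $C_1=40+12\log_2K_0$, and fix $0<\varepsilon\le1/8$ such that
\begin{equation}\label{eq:eps}
\varepsilon(6+36C_1)+3\sqrt{2\varepsilon C_1}\le1/16 .
\end{equation}
Let the maximum $\Lambda=\Lambda(\bd)$ be attained at $i$, and put $j=\lfloor i/2\rfloor$. If $\varepsilon j^{2/3}<2$, then $\Lambda\le id_i\le Cd_1$, and the bound $s_p(\bd)\le p^{d-d_1}$ suffices. So assume $\varepsilon j^{2/3}\ge2$. We use the notation of the preceding subsections for this $j$.

Since $j+1>i/2$, the maximality at $i$ gives $D\le8d_i$. Also $d_i\le d_{2j}\le D$. So Lemma~\ref{lem:large} yields
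\begin{equation}\label{eq:Zlarge}
\ell(Z)\ge jD/8 .
\end{equation}
Put $L=\max\{j^{1/3}D,\,jD^{1/3}\}$. Then $n\le\Lambda\le3L$ and $j,D\le L\le jD$. Define
\[
(a_0,b_0)=\begin{cases}(\varepsilon j^{2/3},\ \varepsilon Dj^{-1/3})&\text{if }D\ge j,\\(\varepsilon jD^{-1/3},\ \varepsilon D^{2/3})&\text{if }D<j.\end{cases}
\]
In both cases $a_0b_0=\varepsilon^2L$, $a_0\ge2$ and $a_0,b_0\le L$. Let $Y$ be the set of polynomials of degree at most $a_0$ with coefficients in $\{0,1,\dots,p^{\lfloor b_0\rfloor+1}-1\}$. Then
\[
p^{\varepsilon^2L}\le|Y|\le p^{4L}.
\]
For distinct $y,y'\in Y$ we can write $x^2(y-y')=x^af$ with $a\le2a_0$ and $v_p(f(0))\le b_0$.

Call $\xi$ \emph{good} if the hypothesis of Lemma~\ref{lem:quotient} holds with $Q=C_1L$ for all these $f$. This involves at most $2|Y|^2\le p^{9L}$ quantities. By Lemma~\ref{lem:tail}, each of them exceeds $Q$ with probability at most $K_0^np^{-C_1L/4}\le p^{-10L}$. For $q_g(M_1)$ we first condition on the last $n-j$ rows of $M$, which determine $g$ and are independent of $M_1$. By Lemma~\ref{lem:param}(3), all but a proportion $p^{-L}$ of the ideals in $\cI(\bd)$ therefore come from a good $\xi$.

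Let $I$ be such an ideal, let $T=T(I)$, and let $h=x^2(y-y')$ with $y\ne y'$ in $Y$. If $D\ge j$, we use \eqref{eq:A} with $a_0L=\varepsilon jD$, $b_0L=\varepsilon D^2$ and $b_0\le\varepsilon D$. If $D<j$, we use \eqref{eq:B} with $b_0L=\varepsilon jD$, $a_0L=\varepsilon j^2$ and $a_0\le\varepsilon j$. In both cases \eqref{eq:eps} gives $\ell(Z/hZ)\le jD/16$. By \eqref{eq:Zlarge},
\begin{equation}\label{eq:rank}
\ell(hT)=\ell(hZ)\ge jD/16 .
\end{equation}
Let $\Sigma=\{u\in R\mid\ell(x^2uT)<jD/32\}$. If $u,u'\in\Sigma$, then $\ell(x^2(u-u')T)<jD/16$. By \eqref{eq:rank}, the translates $y+\Sigma$ with $y\in Y$ are pairwise disjoint. So $\Sigma$ has measure at most $p^{-\varepsilon^2L}$, and
\[
\E_u\,|x^2uT|^{-1/2}\le p^{-\varepsilon^2L}+p^{-jD/64}\le2p^{-\varepsilon^2L}.
\]
Lemma~\ref{lem:fixed} now gives $s_p(\bd)\le p^{d-d_1}(p^{-L}+2p^{-\varepsilon^2L})\le3p^{\,d-\varepsilon^2\Lambda/3}$.
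\end{proof}

\section{The number of solutions with abelian permutation group}\label{sec:main}

\subsection{Solutions of prime-power size}

\begin{lemma}\label{lem:shape}
If $\bd$ is a partition of $d$ with $n$ parts, then $\Delta(d,n)\le5\Lambda(\bd)$.
\end{lemma}

\begin{proof}
Write $\Lambda=\Lambda(\bd)$. Clearly $n\le\Lambda$ and $d_i\le\min\{\Lambda i^{-1/3},\Lambda^3i^{-3}\}$. Summing the first bound gives $d\le\frac32\Lambda n^{2/3}$. Using the first bound for $i\le t=\lceil\Lambda^{3/4}\rceil$ and the second for $i>t$ gives $d\le\frac32\Lambda t^{2/3}+\frac12\Lambda^3t^{-2}\le3\Lambda^{3/2}$. Hence $\Delta(d,n)\le(\frac32+3^{2/3}+1)\Lambda$.
\end{proof}

We arrive at the main result of the paper.

\begin{theorem}\label{thm:main}
There are absolute constants $c,C>0$ such that, for every prime $p$ and all $1\le n\le d$,
\[
p^{\,d-C\Delta(d,n)}\le s(p^d,n)\le C\,p^{\,d-c\Delta(d,n)},\qquad\Delta(d,n)=dn^{-2/3}+d^{2/3}+n .
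\]
Moreover, the total number of solutions of size $p^d$ satisfies
\[
p^{\,d-\frac32d^{2/3}-C\sqrt d}\le s(p^d)\le C\,p^{\,d-cd^{2/3}} .
\]
\end{theorem}

\begin{proof}
The lower bounds are Corollary~\ref{cor:lower} and Proposition~\ref{prop:lower} with $w=1$. For the upper bounds, we sum the estimate of Theorem~\ref{thm:upper} over the relevant types and apply Lemma~\ref{lem:shape}. There are at most $e^{3\sqrt d}$ partitions of $d$. Since $\Delta(d,n)\ge d^{2/3}$ and $p\ge2$, this factor is absorbed by decreasing $c$ and increasing $C$.
\end{proof}

\begin{remark}
By Theorem~\ref{thm:CT}(3), the number of solutions of level $2$ or $3$ grows like $p^{d/2+o(d)}$ as $d\to\infty$. This is not typical of higher levels. For fixed $n$, the upper and lower limits of $d^{-1}\log_ps(p^d,n)$ both lie between $1-Cn^{-2/3}$ and $1-cn^{-2/3}$.
\end{remark}

\begin{remark}\label{rem:open}
The constants in the upper and lower bounds do not match. We expect that $\log_ps(p^d)=d-(\frac32+o(1))d^{2/3}$, so that the construction of Section~\ref{sec:lower} is asymptotically optimal, but we have not proved this.
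\end{remark}

\subsection{An application to solutions of bounded size}
The saving $p^{-cd^{2/3}}$ makes the series $\sum_ds(p^d)p^{-d}$ converge. This allows us to count all solutions up to a given size.

\begin{theorem}\label{thm:sum}
There is a real number $\kappa'$ such that, for $X\ge2$,
\[
\sum_{N\le X}s(N)=\kappa X\log X+\kappa'X+O\Big(X\exp\big(-c(\log X)^{2/3}\big)\Big),
\]
where
\[
\kappa=\frac12\prod_p\Big(\big(1-p^{-1}\big)^2\sum_{d\ge0}s(p^d)p^{-d}\Big)>0 .
\]
The exponent $2/3$ cannot be replaced by a larger one.
\end{theorem}

\begin{proof}
Put $\sigma_d=s(p^d)p^{-d}$. Theorem~\ref{thm:CT}(3) gives $s(p)=1$, $s(p^2)=p+1$ and $s_p(1,1,1)=2p-1$. For $d\ge3$, the bounds \eqref{eq:retract} show that every type contributes at most $2p^{d-2}$: this is immediate if $d_1\ge2$, and $s_p(1,\dots,1)\le p^{d-3}(2p-1)$. Together with Theorem~\ref{thm:main}, this gives constants $d_0$ and $c_1>0$ such that
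\begin{equation}\label{eq:sigma}
\sigma_d=O(p^{-2})\quad(3\le d\le d_0),\qquad\sigma_d=O\big(p^{-2-c_1d^{2/3}}\big)\quad(d>d_0).
\end{equation}

Write $s$ as the Dirichlet convolution of $s_0(N)=\sum_{b^2\mid N}b$ and a multiplicative function $\gamma$. The Dirichlet series of $s_0$ is $\zeta(z)\zeta(2z-1)$. Hence $\gamma(p)=\gamma(p^2)=0$, and
\[
\gamma(p^d)p^{-d}=\sigma_d-(\sigma_{d-1}+\sigma_{d-2})p^{-1}+\sigma_{d-3}p^{-2}\qquad(d\ge3).
\]
So $|\gamma(p^d)|p^{-d}$ also satisfies \eqref{eq:sigma}, after adjusting $d_0$ and $c_1$. The function $\omega(t)=\exp(\frac14c_1(\log t)^{2/3})$ is submultiplicative on $[1,\infty)$. It satisfies $\omega(p^d)\le p^{c_1d^{2/3}/2}$ for all $d$, and $\omega(p^d)=O(p^{1/2})$ for $d\le d_0$. Comparison with an Euler product now shows that
\begin{equation}\label{eq:conv}
\sum_N|\gamma(N)|\,\omega(N)/N<\infty .
\end{equation}

The hyperbola method, with the cut at $b=X^{1/3}$, gives a constant $\kappa_0$ such that
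\[
S_0(X):=\sum_{N\le X}s_0(N)=\sum_{ab^2\le X}b=\tfrac12X\log X+\kappa_0X+O(X^{2/3})\qquad(X\ge1).
\]
We insert this in $\sum_{N\le X}s(N)=\sum_{N\le X}\gamma(N)S_0(X/N)$. The error terms with $N\le\sqrt X$ contribute $O(X^{5/6})$. By \eqref{eq:conv}, discarding the terms with $N>\sqrt X$, and then extending the main terms to all $N$, costs $O(X\omega(\sqrt X)^{-1/2})$. This gives the formula with $\kappa=\frac12\sum_N\gamma(N)/N$. This is the stated Euler product, which converges absolutely and has positive factors.

Finally, the main terms are continuous in $X$. At $X=2^d$ the left side jumps by $s(2^d)$, which is at least $X\exp(-C(\log X)^{2/3})$ by Theorem~\ref{thm:main}. This proves the last assertion.
\end{proof}

\section{Explicit calculations for multipermutation level 4}\label{sec:four}

For $n=4$, the probability in Proposition~\ref{prop:burnside} can be computed exactly. Let $\bd=(d_1,d_2,d_3,d_4)$. For integers $k,l\ge0$, put
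\begin{align*}
\mu(k,l)&=\min\{d_4,\ k+l,\ e_1+e_2+l,\ e_1+k+v_p(2)\},\\
\tau(k,l)&=e_3-e_1+(\mu(k,l)-l)_+ .
\end{align*}
Call $(k,l)$ \emph{admissible} if $k+l+e_2-d_4\ge(\min\{k,\tau(k,l)\})_+$. We denote Euler's function by $\varphi$.

\begin{theorem}\label{thm:four}
For every prime $p$ and all $d_1\ge d_2\ge d_3\ge d_4\ge1$,
\[
s_p(\bd)=p^{d_2-d_4}\sum_{(k,l)}\varphi(p^{d_3-k})\,\varphi(p^{d_4-l})\,p^{\,\mu(k,l)-(\tau(k,l)-k)_+},
\]
where the sum runs over the admissible pairs with $0\le k\le d_3$ and $0\le l\le d_4$.
\end{theorem}

\begin{proof}
Take the $\xi_{ik}$ at random in $\Z_p$, and write $y=\xi_{35}$, $z=\xi_{24}$, $w=\xi_{25}$, $t=\xi_{13}$ and $a=p^{e_2}y+p^{d_4}z$. Then $I=I(\xi)$ is generated by $x^4$, $p^{d_4}x^3$ and
\begin{align*}
f_3&=p^{d_3}x^2+yx^3,\qquad f_2=p^{d_2}x+ax^2+wx^3,\\
f_1&=p^{d_1}+(p^{e_1}a+p^{d_3}t)x+(p^{e_1}w+ty+p^{d_4}\xi_{14})x^2+\xi_{15}x^3 .
\end{align*}
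Let $\phi(x)=x+\alpha x^2+\beta x^3+\cdots$ be a random element of $G$. By Proposition~\ref{prop:burnside} and Lemma~\ref{lem:param}, $s_p(\bd)=p^{d_2+d_3+d_4}\Pr(\phi(I)=I)$.

Modulo $x^4$, the map $\phi-1$ sends $x$, $x^2$, $x^3$ to $\alpha x^2+\beta x^3$, $2\alpha x^3$, $0$. So $\phi(f_3)-f_3\in I$. Reducing $\phi(f_2)-f_2$ and $\phi(f_1)-f_1$ by $f_3$, we see that $\phi(I)=I$ if and only if
\begin{enumerate}
\item $\theta:=p^{e_2-d_4}\alpha y$ lies in $\Z_p$;
\item $\rho:=p^{e_1-d_3}\alpha a=p^{e_1-e_3}(\theta+\alpha z)$ lies in $\Z_p$;
\item $\rho y\equiv p^{e_1+e_2}\beta y+2p^{e_1}\alpha w+\alpha ty\pmod{p^{d_4}}$.
\end{enumerate}
Fix $\alpha$ and $y$, of valuations $k$ and $l$, and abbreviate $\mu=\mu(k,l)$ and $\tau=\tau(k,l)$. As $\beta,w,t$ vary, the right side of (3) is uniformly distributed in $p^\mu\Z_p/p^{d_4}\Z_p$. So (2) and (3) require $v_p(\rho)\ge(\mu-l)_+$, that is, $v_p(\theta+\alpha z)\ge\tau$, and in that case they hold with probability $p^{\mu-d_4}$. As $z$ varies, this inequality holds with probability $p^{-(\tau-k)_+}$ if $v_p(\theta)\ge\min\{k,\tau\}$, and never otherwise. Since $v_p(\theta)=k+l+e_2-d_4$, the conditional probability of $\phi(I)=I$ is $p^{\mu-d_4-(\tau-k)_+}$ if $(k,l)$ is admissible, and $0$ otherwise.

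If $l\ge d_4$, the pair is admissible and $\mu,\tau$ do not depend on $l$. If $k\ge d_3$, then $\mu,\tau$ do not depend on $k$, and $\tau\le\min\{d_3,e_2+e_3\}$; so the pair is admissible and $(\tau-k)_+=0$. We may therefore replace $k$ and $l$ by $\min\{k,d_3\}$ and $\min\{l,d_4\}$. These take the values $k$ and $l$ with probabilities $p^{-d_3}\varphi(p^{d_3-k})$ and $p^{-d_4}\varphi(p^{d_4-l})$, and the formula follows.
\end{proof}

\begin{example}
For $\bd=(1,1,1,1)$ the admissible pairs are $(1,0)$, $(0,1)$ and $(1,1)$. We find $s_p(\bd)=3p-2$ for odd $p$, and $s_2(\bd)=5$. Adding the other types by Theorem~\ref{thm:CT}(3), we get $s(p^4)=2p^2+4p-1$ for odd $p$, and $s(16)=16$.
\end{example}

\begin{remark}
Substituting $d_4=0$ in Theorem~\ref{thm:four} gives back the formula of Theorem~\ref{thm:CT}(3). For $n\ge5$, the conditions for $\phi(I)=I$ are no longer linear in the coefficients of $\phi$, and we have no exact formula.
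\end{remark}

\end{document}
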